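\documentclass{siamltex}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gC}{\mathcal{C}}
\newcommand{\gT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\norm}[1]{\|#1\|}

\title{Yang--Lee zeros and the decay of correlations\\ for power law potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Away from phase transitions the correlations of a classical fluid are expected
to inherit the algebraic decay of the pair potential. Proofs of this have relied
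on a convergent cluster expansion. We show that the absence of Yang--Lee zeros is
enough. For stable potentials with a smooth Boltzmann factor and a tail of order
$|x|^{-\alpha}$, $\alpha>d$, such as the Lennard-Jones potential, the Ursell
function is $O(|x|^{-\alpha})$ at every activity that is not a limit point of
zeros of the partition functions of bounded regions. The bound is uniform in the
region, and no such bound holds in a neighborhood of any other activity. We also
determine the leading term and prove tree decay for all higher Ursell functions.

As an application we show, for nonnegative or superstable potentials, that the
direct correlation function is asymptotic to $-\beta u$ at all positive
activities of this kind. For nonnegative potentials the results hold
unconditionally on an interval which is $e^2$ times as long as the classical one
and reaches beyond the disk of convergence of the Mayer series.
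\end{abstract}

\begin{AMS}
82B21, 82B05, 82B26
\end{AMS}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{YANG--LEE ZEROS AND DECAY OF CORRELATIONS}{YANG--LEE ZEROS AND DECAY OF CORRELATIONS}

\section{Introduction}
\label{Sec:Intro}
The large distance behavior of the correlations in a simple fluid governs its
small angle scattering, and it is built into most closure relations of liquid
state theory. For a pair potential $u$ that decays like $|x|^{-\alpha}$, where
$\alpha$ exceeds the space dimension $d$, the accepted rule is
\begin{equation}
\label{eq:rule}
   h(x)\,\sim\,-\beta S(0)^2u(x)\,,\qquad c(x)\,\sim\,-\beta u(x)\,,
   \qquad |x|\to\infty\,.
\end{equation}
Here $\beta$ is the inverse temperature, $h$ and $c$ are the \emph{total} and
the \emph{direct correlation function}, and $S$ is the \emph{structure factor};
see Section~\ref{Sec:Direct} for the definitions and \cite{EGM65,HaMcD13} for
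the physical arguments. The rule is expected to hold whenever the system is not
at a phase transition.

For small activities this is well understood. Duneau, Iagolnitzer, and
Souillard~\cite{DIS75} obtained power law bounds, and Benfatto, Gruber, and
Martin~\cite{BGM84} found the exact asymptotics of the pair correlations.
Hanke~\cite{Hank18} proved a bound of order $|x|^{-\alpha}$, stated earlier by
Groeneveld, for Lennard-Jones type potentials in the classical disk of
convergence of the Mayer series. The direct correlation function has been
analyzed at low density by Kuna and Tsagkarogiannis~\cite{KuTs18}. All these
works depend on a convergent cluster expansion.

The convergence of such an expansion, however, is typically limited by
singularities at unphysical activities. Following Yang and Lee~\cite{YaLe52}, the
proper criterion for the absence of a phase transition is that the zeros of the
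partition function stay away from the given activity. For potentials of finite
range or exponential decay, analyticity of this kind is known to imply
exponential decay of correlations; see Penrose and Lebowitz~\cite{PeLe74},
Duneau et al.~\cite{DIS75}, and, for a recent version on graphs,
Regts~\cite{Regt23}. These arguments lose a fraction of the decay rate. For a
power law such a loss changes the exponent, and it may even destroy
integrability. In the most favorable case, the Ising ferromagnet in a nonzero
field, Iagolnitzer and Souillard~\cite{IaSo77} obtained the bound
$O(|x|^{2d-\alpha+\eps})$ and conjectured that the exponent should be $-\alpha$.
An account of this is given in \cite{ABMRW25}; there and in \cite{BiCo26} the
sharp exponent is established for Ising models at low temperature, again by
cluster expansions. To our knowledge it has remained open whether the absence of
zeros implies that correlations decay like the potential.

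In this paper we answer this question for continuous systems. Let $\G$ be the
set of complex activities that are not limit points of zeros of the partition
functions of bounded regions. We prove that throughout $\G$ the Ursell function
is $O(|x|^{-\alpha})$ and the higher Ursell functions have the corresponding tree
decay (Theorem~\ref{Thm:tree}). We identify the leading term
(Theorem~\ref{Thm:asymptotics}), and we establish \eqref{eq:rule} for the
positive activities in $\G$ (Theorem~\ref{Thm:direct}). Every $\alpha>d$ is
admitted, and the potential may have either sign. Combined with the zero-free
region of Michelen and Perkins~\cite{MiPe23}, this proves \eqref{eq:rule} for
repulsive potentials at activities where the Mayer series diverges.

Our starting point is the key estimate of \cite[Proposition~4.2]{Hank18}: the
weighted supremum norms of the autoconvolutions of a function grow no faster, on
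the exponential scale, than the powers of its $L^1$ norm. The reason is that the
weight can be charged to a single long bond. We prove a corresponding statement
for the coefficients of the Mayer series itself, after a conformal change of the
activity. These coefficients are small only because of cancellations, so the long
bond cannot be located graph by graph. Instead we extract it by differentiating
with respect to the tail of the potential. Differentiation with respect to the
potential is the second tool of \cite{Hank18}; the differential equation that we
use for it is the one of Brydges and Kennedy~\cite{BrKe87}. The idea of expanding
in a conformal variable is familiar from Barvinok's interpolation
method~\cite{Barv16} and from \cite{Regt23}.

Section~\ref{Sec:Setting} lists our assumptions. In Section~\ref{Sec:Grand} we
introduce the domain $\G$ and a sequence of polynomials attached to it.
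Section~\ref{Sec:Poly} provides inequalities for such polynomials, which are used
in Section~\ref{Sec:Trunc} to switch off the tail of the potential. The Ursell
functions are treated in Section~\ref{Sec:Ursell} and the direct correlation
function in Section~\ref{Sec:Direct}.

We emphasize that the definition of $\G$ refers to all bounded regions, not only
to cubes. Accordingly, $\G$ is a version of the gas phase, and our results make
no statement about the liquid beyond a condensation point.

\section{Setting}
\label{Sec:Setting}
We fix $d\geq1$, $\alpha>d$, and $\beta>0$. Let
$\varrho(x)=(1+|x|^2)^{\alpha/2}$, and let $\W$ be the Banach space of continuous
functions $w$ on $\R^d$ with finite norm $\norm{w}_\varrho=\sup\varrho|w|$. It is
embedded in $L^1(\R^d)$. Since
$\varrho(x)\leq2^\alpha\max\{\varrho(y),\varrho(x-y)\}$, we have
\begin{equation}
\label{eq:tame}
   \norm{w*w'}_\varrho\,\leq\,2^\alpha\bigl(\norm{w}_{L^1}\norm{w'}_\varrho
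      +\norm{w}_\varrho\norm{w'}_{L^1}\bigr)\,,
\end{equation}
as in \cite[Section~4]{Hank18}. For points $x_1,\dots,x_m\in\R^d$ we define
\[
   \tau(x_1,\dots,x_m)\,=\,\max_\gT\prod_{(i,j)\in\gT}\frac{1}{\varrho(x_i-x_j)}\,,
\]
where $\gT$ runs over the trees with vertices $1,\dots,m$. In particular,
$\tau=1$ for $m=1$ and $\tau=1/\varrho(x_1-x_2)$ for $m=2$. If the points are
moved by a bounded distance, then $\tau$ changes by a bounded factor.

The pair potential $u:\R^d\to(-\infty,\infty]$ is assumed to be even and
\emph{stable}, i.e., there is $B\geq0$ with
\begin{equation}
\label{eq:stable}
   U_N(x_1,\dots,x_N)\,=\sum_{1\leq i<j\leq N}u(x_i-x_j)\,\geq\,-BN
\end{equation}
for all configurations. We further assume that the \emph{Mayer function}
$f=e^{-\beta u}-1$ is smooth, with
\begin{equation}
\label{eq:smooth}
   \partial^\nu f\in\W\qquad\mbox{for every multi-index $\nu$}\,.
\end{equation}
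The asymptotic formulae require in addition that the limit
\begin{equation}
\label{eq:A}
   A\,=\,\lim_{|x|\to\infty}|x|^\alpha u(x)
\end{equation}
exists. The Lennard-Jones potential ($d=3$, $\alpha=6$) and the Riesz potentials
$u(x)=|x|^{-\alpha}$ satisfy all three conditions.

It follows from \eqref{eq:smooth} that $v=\beta u$ is bounded from below, and that
there are $r_0\geq\sqrt d$ and $C_0>0$ such that $v$ is smooth for $|x|\geq r_0$
with
\begin{equation}
\label{eq:tail}
   |\partial^\nu v(x)|\,\leq\,C_0|x|^{-\alpha}\,,\qquad |x|\geq r_0\,,\quad|\nu|\leq d\,.
\end{equation}
We keep $r_0$ fixed and write $\V(C_0)$ for the family of all even measurable
functions $v$ with these properties. Its members need not be stable.

A \emph{region} is a bounded Borel set $\Lambda\subset\R^d$, and cubes have sides
parallel to the axes. The letters $C$ and $p$ denote positive constants that may
change from line to line. They never depend on regions, cubes, or points, nor on
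the parameters $N$, $n$, $M$, $r$, $\ell$, and $t$ that occur below.

\section{The grand canonical ensemble}
\label{Sec:Grand}
For a bounded function $a$ of compact support let
\[
   \Xi(a)\,=\,\sum_{N=0}^\infty\frac{1}{N!}\int e^{-\beta U_N}\,
      a(x_1)\cdots a(x_N)\rmd x_1\cdots\rmd x_N\,.
\]
The partition function of a region is $\Xi_\Lambda(z)=\Xi(z\one_\Lambda)$. By
\eqref{eq:stable} it is an entire function of the activity $z$, and
\begin{equation}
\label{eq:Xi-bound}
   |\Xi_\Lambda(z)|\,\leq\,\exp\bigl(|z|e^{\beta B}|\Lambda|\bigr)\,.
\end{equation}
The distribution functions $\rho^{(m)}_\Lambda$ and the \emph{Ursell functions}
$\omega^{(m)}_\Lambda$ are the kernels of the $m$th derivatives of
$a\mapsto\Xi(za)/\Xi_\Lambda(z)$ and $a\mapsto\log\Xi(za)$ at $a=\one_\Lambda$,
respectively. They are defined for all arguments in $\R^d$ and are analytic in
$z$ wherever $\Xi_\Lambda(z)\neq0$. For example,
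$\omega^{(1)}_\Lambda=\rho^{(1)}_\Lambda$ and
$\omega^{(2)}_\Lambda(x,y)=\rho^{(2)}_\Lambda(x,y)-\rho^{(1)}_\Lambda(x)\rho^{(1)}_\Lambda(y)$.

Let
\[
   \varphi_N(x_1,\dots,x_N)\,=\,\sum_\gC\prod_{(i,j)\in\gC}f(x_i-x_j)\,,
\]
where the sum is over the connected graphs with vertices $1,\dots,N$. As a formal
power series in $z$ we have, cf.~Ruelle~\cite[Chapter~4]{Ruel69},
\begin{equation}
\label{eq:Mayer}
   \log\Xi(za)\,=\,\sum_{N=1}^\infty\frac{z^N}{N!}\int\varphi_N\,
      a(x_1)\cdots a(x_N)\rmd x_1\cdots\rmd x_N\,.
\end{equation}
Hence the Taylor coefficients of $\omega^{(m)}_\Lambda$ at $z=0$ are
\[
   b^{(m)}_{N,\Lambda}(x_1,\dots,x_m)\,=\,\frac{1}{(N-m)!}\int_{\Lambda^{N-m}}
      \varphi_N\rmd x_{m+1}\cdots\rmd x_N\,,\qquad N\geq m\,.
\]
We need a crude bound for these coefficients and their derivatives. It is
important that the constant $K$ in this bound is the same for all derivatives.

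\begin{lemma}
\label{Lem:crude}
For every $m\in\N$ there is $K>0$, and for every multi-index $\nu\in\N_0^{md}$
there is $C_\nu>0$, such that
\[
   \bigl|\partial^\nu b^{(m)}_{N,\Lambda}\bigr|\,\leq\,C_\nu K^N\tau(x_1,\dots,x_m)
\]
for all $N\geq m$ and all regions $\Lambda$.
\end{lemma}

\begin{proof}
If $y_i$ is closest to $y$ among $y_1,\dots,y_k$, then
$|y_i-y_j|\leq2|y-y_j|$ for all $j$. Therefore
\[
   \int_{\R^d}\prod_{j=1}^k\frac{1}{\varrho(y-y_j)}\rmd y\,\leq\,
   2^{\alpha(k-1)}\norm{1/\varrho}_{L^1}\sum_{i=1}^k\prod_{j\neq i}\frac{1}{\varrho(y_i-y_j)}\,.
\]
Thus, integrating over a vertex of degree $k$ turns a tree into $k$ trees with
one vertex less. As long as there are vertices with labels greater than $m$, one
of them has degree at most $m$; otherwise the tree would have more than $m$
leaves, all with labels at most $m$. Consequently, every tree $\gT$ with $N$
vertices satisfies
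\begin{equation}
\label{eq:tree-int}
   \int\prod_{(i,j)\in\gT}\frac{1}{\varrho(x_i-x_j)}\rmd x_{m+1}\cdots\rmd x_N
   \,\leq\,C^N\tau(x_1,\dots,x_m)\,.
\end{equation}

Next we recall the tree-graph inequality of Procacci and
Yuhjtman~\cite{PrYu17}; see also \cite{Uelt17}. If real numbers $f_{ij}\geq-1$
satisfy $\prod_{i,j\in I,\,i<j}(1+f_{ij})\leq e^{B'|I|}$ for all
$I\subset\{1,\dots,N\}$, then
\begin{equation}
\label{eq:tree-graph}
   \Bigl|\sum_\gC\prod_{(i,j)\in\gC}f_{ij}\Bigr|
   \,\leq\,e^{B'N}\sum_\gT\prod_{(i,j)\in\gT}|f_{ij}|\,.
\end{equation}
By the product rule, $\partial^\nu\varphi_N$ is a sum of at most $N^{|\nu|}$
terms. Each term is a sum over the connected graphs that contain a prescribed set
$\mathcal B$ of at most $|\nu|$ bonds, on which $f$ is replaced by one of its
derivatives, and every bond in $\mathcal B$ has an endpoint in $\{1,\dots,m\}$.
At the cost of a factor depending only on $\nu$ we may assume that these
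derivatives are bounded by $1/\varrho$. By inclusion and exclusion, such a term is
a signed sum of at most $2^{|\nu|}$ sums over \emph{all} connected graphs, in
which some bonds of $\mathcal B$ carry the value zero.

In each of these sums $f_{ij}\geq-1$ and $|f_{ij}|\leq A_0/\varrho(x_i-x_j)$,
where $A_0=\max\{1,\norm{f}_\varrho\}$, and $f_{ij}=f(x_i-x_j)$ for $i,j>m$.
Hence \eqref{eq:tree-graph} applies with $B'=\beta B+m\log(1+A_0)$, which is
independent of $\nu$. The assertion follows from \eqref{eq:tree-int}, because
there are $N^{N-2}$ trees and $N^{N-2}/(N-m)!\leq N^me^N$.
\end{proof}

We define the \emph{Yang--Lee domain} $\G$ to be the set of all complex numbers
that have a neighborhood in which none of the functions $\Xi_\Lambda$ vanishes.

To study it we use two elementary facts. Every measurable function $a$ with
$0\leq a\leq\one_\Lambda$ is a weak$^*$ limit of indicator functions of regions
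$\Lambda_j\subset\Lambda$. In this case the $N$-fold tensor products of these
indicator functions converge weak$^*$ as well.

\begin{proposition}
\label{Prop:star}
The set $\G$ is open, contains the origin, and is star-shaped with respect to
the origin.
\end{proposition}

\begin{proof}
Openness is clear. By Lemma~\ref{Lem:crude} with $m=1$ the Taylor series of
$z\Xi_\Lambda'/\Xi_\Lambda=\int_\Lambda\omega^{(1)}_\Lambda$ converges for
$|z|<1/K$, so this disk belongs to $\G$. Now let $0<t<1$, and let
$\one_{\Lambda_j}\to t\one_\Lambda$ as above. Then
$\Xi_{\Lambda_j}(z)\to\Xi_\Lambda(tz)$ locally uniformly in $z$. The limit is an
entire function that does not vanish identically, so it has no zeros in $\G$ by
Hurwitz' theorem. Since $\Lambda$ is arbitrary and $t\G$ is open, it follows that
$t\G\subset\G$.
\end{proof}

From now on we fix $\overline z\geq1$ and a conformal map $\psi$ of the unit disk
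onto the simply connected domain $\G\cap\{|z|<\overline z\}$ with $\psi(0)=0$.
Constants may depend on $\overline z$. We write
$\psi(\zeta)^N=\sum_{n\geq N}\gamma_{nN}\zeta^n$ and note that
$|\gamma_{nN}|\leq\overline z^N$. Substituting $z=\psi(\zeta)$ in
\eqref{eq:Mayer}, the coefficient of $\zeta^n$ is
\begin{equation}
\label{eq:Pn}
   P_n(a)\,=\,\sum_{N=1}^n\frac{\gamma_{nN}}{N!}\int\varphi_N\,
      a(x_1)\cdots a(x_N)\rmd x_1\cdots\rmd x_N\,.
\end{equation}
The following bound is the only quantitative information that we draw from the
absence of zeros.

\begin{proposition}
\label{Prop:extensive}
If $0\leq a\leq\one_\Lambda$, then
$|P_n(a)|\leq2\overline ze^{\beta B}|\Lambda|$ for all $n\in\N$.
\end{proposition}

\begin{proof}
The function $\log\Xi_\Lambda(\psi(\zeta))$ is analytic in the unit disk and
vanishes at the origin. By \eqref{eq:Xi-bound} its real part is at most
$\overline ze^{\beta B}|\Lambda|$. Carath\'eodory's inequality bounds its Taylor
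coefficients $P_n(\one_\Lambda)$ by twice this number. The general case follows
by approximating $a$ with indicator functions of subsets of $\Lambda$.
\end{proof}

\section{Auxiliary inequalities for polynomials}
\label{Sec:Poly}
Let $\Omega$ be a cube, and let $\K$ be the set of measurable functions $a$ with
$0\leq a\leq\one_\Omega$. By a \emph{polynomial} of degree at most $n$ we mean a
functional
\[
   P(a)\,=\,\sum_{N=0}^n\int p_N(x_1,\dots,x_N)\,a(x_1)\cdots a(x_N)
      \rmd x_1\cdots\rmd x_N
\]
with bounded symmetric complex kernels $p_N$. We put
$\norm{P}=\sup_{a\in\K}|P(a)|$ and denote by $D_\eta P$ the derivative of $P$ in
direction $\eta$.

\begin{lemma}
\label{Lem:Markov}
If $P$ has degree at most $n$ and $\eta$ is a bounded complex function supported
in $\Omega$, then $\norm{D_\eta P}\leq8n^2\norm{\eta}_\infty\norm{P}$.
\end{lemma}

\begin{proof}
For $a,a'\in\K$ the function $s\mapsto P(a+s(a'-a))$ is an ordinary polynomial of
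degree at most $n$, which is bounded by $\norm{P}$ on $[0,1]$. Markov's
inequality gives $|D_{a'-a}P(a)|\leq2n^2\norm{P}$. If $\eta$ is real and
$|\eta|\leq1$, then its positive and negative parts $\eta_\pm$ belong to $\K$, and
$\eta=(\eta_+-a)-(\eta_--a)$. A complex $\eta$ is split into its real and
imaginary parts.
\end{proof}

For a Borel set $X$ and a bounded function $\eta$ we introduce the operators
\[
   T_XP(a)=P(a\one_{\R^d\setminus X})\,,\qquad \Delta_X=1-T_X\,,\qquad
   E_\eta P(a)=D_{a\eta}P(a)\,.
\]
They all commute, because they act on $p_N$ by multiplication: $\Delta_X$ by the
indicator of the event that some $x_i$ belongs to $X$, and $E_\eta$ by
$\sum_i\eta(x_i)$. Moreover, $\norm{T_XP}\leq\norm{P}$. The local size of $P$ on
the scale $r$ is measured by
\[
   [P]_r\,=\,\sup_Q\,r^{-d}\norm{\Delta_QP}\,,
\]
where $Q$ runs over all cubes of side length $r$. For a finite family of cubes
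$(Q_i)_{i\in I}$ and $J\subset I$ we abbreviate
$\Delta_J=\prod_{i\in J}\Delta_{Q_i}$ and $T_J=\prod_{i\in J}T_{Q_i}$.

We can write $E_\eta P(a)=\int\eta(x)\mu_P(a;x)\rmd x$ with an integrable
function $\mu_P(a;\cdot)$. If $\eta$ is supported in $X$, then
$E_\eta P=E_\eta\Delta_XP$. Lemma~\ref{Lem:Markov} therefore gives, for $a\in\K$,
\begin{equation}
\label{eq:mu}
   \int_{\R^d}|\mu_P(a;x)|\rmd x\leq8n^2\norm{P}\,,\qquad
   \int_X|\mu_P(a;x)|\rmd x\leq8n^2\norm{\Delta_XP}\,.
\end{equation}

Now let $\ell\geq1$, and let $g$ be an even smooth function with
\begin{equation}
\label{eq:g}
   g(0)=0\,,\qquad|\partial^\nu g(x)|\,\leq\,C_1(\ell+|x|)^{-\alpha}\,,\quad|\nu|\leq d\,.
\end{equation}
Then $g=\int G(\xi)e_\xi\rmd\xi$ with $e_\xi(x)=e^{\mathrm{i}\xi\cdot x}$ and
\begin{equation}
\label{eq:G}
   \norm{G}_{L^1}\,\leq\,C\norm{g}_{H^d}\,\leq\,C\ell^{d/2-\alpha}\,\leq\,C\ell^{d-\alpha}\,.
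\end{equation}
We define
\begin{align*}
   \cL P&\,=\,\int G(\xi)\,E_{e_\xi}E_{e_{-\xi}}P\rmd\xi\,,\\
   \Gamma(P,\Pt)&\,=\,\int G(\xi)\,(E_{e_\xi}P)(E_{e_{-\xi}}\Pt)\rmd\xi
   \,=\,\iint g(x-y)\,\mu_P(\,\cdot\,;x)\,\mu_{\Pt}(\,\cdot\,;y)\rmd x\rmd y\,.
\end{align*}
Since $g(0)=0$, the operator $\cL$ multiplies $p_N$ by $2\sum_{i<j}g(x_i-x_j)$.
The bilinear form $\Gamma$ is symmetric.

\begin{proposition}
\label{Prop:Gamma}
Let $P$ and $\Pt$ have degree at most $n$, let $1\leq r\leq\ell$, and let
$(Q_i)_{i\in I}$ be a nonempty finite family of cubes. Then
\begin{equation}
\label{eq:L-bound}
   \norm{\Delta_I\cL P}\,\leq\,Cn^4\ell^{d-\alpha}\norm{\Delta_IP}
\end{equation}
and
\begin{equation}
\label{eq:Gamma-bound}
\begin{aligned}
   \norm{\Delta_I\Gamma(P,\Pt)}\,\leq\;&Cn^4\ell^{d-\alpha}
      \bigl(\norm{\Delta_IP}\,[\Pt]_r+[P]_r\norm{\Delta_I\Pt}\bigr)\\
   &+\,Cn^4\ell^{-\alpha}\sum_{\emptyset\neq J\subsetneq I}
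      \norm{\Delta_JP}\,\norm{\Delta_{I\setminus J}\Pt}\,,
\end{aligned}
\end{equation}
where $C$ depends only on $d$, $\alpha$, and $C_1$.
\end{proposition}

\begin{proof}
As $\Delta_I$ commutes with $\cL$, the first assertion follows from
\eqref{eq:G} and two applications of Lemma~\ref{Lem:Markov}.

For $\Gamma$ we have two estimates. Bounding $g$ by its supremum and using
\eqref{eq:mu}, we get
\begin{equation}
\label{eq:Gamma-sup}
   \norm{\Gamma(P,\Pt)}\,\leq\,Cn^4\ell^{-\alpha}\norm{P}\,\norm{\Pt}\,.
\end{equation}
Alternatively, we tile $\R^d$ with cubes $Q$ of side length $r$. Since
$r\leq\ell$, it follows from \eqref{eq:mu} and \eqref{eq:g} that
\[
   \Bigl|\int g(x-y)\mu_{\Pt}(a;y)\rmd y\Bigr|
   \,\leq\,8n^2[\Pt]_r\sum_Qr^d\sup_{y\in Q}|g(x-y)|
   \,\leq\,Cn^2\ell^{d-\alpha}[\Pt]_r
\]
for every $x$, and hence
\begin{equation}
\label{eq:Gamma-int}
   \norm{\Gamma(P,\Pt)}\,\leq\,Cn^4\ell^{d-\alpha}\norm{P}\,[\Pt]_r\,.
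\end{equation}
The operator $T_X$ is multiplicative and commutes with every $E_\eta$. Therefore
$T_X\Gamma(P,\Pt)=\Gamma(T_XP,T_X\Pt)$, i.e.,
$\Delta_X\Gamma(P,\Pt)=\Gamma(\Delta_XP,\Pt)+\Gamma(T_XP,\Delta_X\Pt)$. By induction,
\[
   \Delta_I\Gamma(P,\Pt)\,=\,\sum_{J\subset I}
   \Gamma\bigl(T_{I\setminus J}\Delta_JP,\,\Delta_{I\setminus J}\Pt\bigr)\,.
\]
We apply \eqref{eq:Gamma-int} to the terms with $J=I$ and $J=\emptyset$, using
the symmetry of $\Gamma$ and $[T_IP]_r\leq[P]_r$ for the latter. To all other
terms we apply \eqref{eq:Gamma-sup}. This gives \eqref{eq:Gamma-bound}.
\end{proof}

\section{Truncation of the potential}
\label{Sec:Trunc}
Formula \eqref{eq:Pn} defines polynomials $P_n$ for every $v\in\V(C_0)$, if we
use the Mayer function $e^{-v}-1$ and keep the numbers $\gamma_{nN}$ fixed. No
stability is needed for this, since \eqref{eq:Mayer} is an identity of formal
power series.

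Let $\chi:\R^d\to[0,1]$ be even and smooth, with $\chi(x)=1$ for $|x|\leq1$ and
$\chi(x)=0$ for $|x|\geq2$. For $v\in\V(C_0)$ and $\ell\geq r_0$ we put $g(x)=0$
for $|x|\leq\ell$ and $g(x)=(1-\chi(x/\ell))v(x)$ otherwise, and we consider the
potentials
\[
   v_t\,=\,v-tg\,,\qquad0\leq t\leq1\,.
\]
Then $g$ satisfies \eqref{eq:g} and $v_t\in\V(C_0')$, where $C_1$ and $C_0'$
depend on $C_0$ but not on $\ell$. The potential $v_1$ vanishes for
$|x|\geq2\ell$. We denote the polynomials associated with $v_t$ by $P^t_n$. Their
kernels are uniformly Lipschitz continuous in $t$.

The derivative of the $N$-particle Boltzmann factor with respect to $t$ is this
factor times $\sum_{i<j}g(x_i-x_j)$. Thus the formal series $\Xi(\psi(\zeta)a)$
satisfies $\partial_t\Xi=\frac12\cL\Xi$. Since the operators $E_\eta$ are
derivations, its logarithm $P=\sum_kP^t_k\zeta^k$ satisfies
$\partial_tP=\frac12\cL P+\frac12\Gamma(P,P)$, cf.~\cite{BrKe87}. This means that
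\begin{equation}
\label{eq:flow}
   \partial_tP^t_k\,=\,\frac12\,\cL P^t_k+\frac12\sum_{j=1}^{k-1}\Gamma(P^t_j,P^t_{k-j})\,,
   \qquad k\in\N\,.
\end{equation}
We first show that the local size of the first $n$ polynomials hardly changes
along this flow, provided that $\ell$ exceeds some power of $n$.

\begin{lemma}
\label{Lem:flow}
There is $\eps_0=\eps_0(C_0)\in(0,1]$ with the following property. Let $n\in\N$,
$M\geq1$, and $1\leq r\leq\ell$, and assume that
\begin{equation}
\label{eq:small}
   n^5M\ell^{d-\alpha}\,\leq\,\eps_0\,.
\end{equation}
If $M_t=\max_{k\leq n}[P^t_k]_r$ satisfies $M_s\leq M$ for some $s\in[0,1]$, then
$M_t\leq2M$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
We apply $\Delta_Q$ to \eqref{eq:flow}, integrate, and use
Proposition~\ref{Prop:Gamma} for a single cube. This yields
\[
   M_t\,\leq\,M_s+Cn^5\ell^{d-\alpha}\Bigl|\int_s^t(M_{t'}+M_{t'}^2)\rmd t'\Bigr|\,.
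\]
As long as $M_{t'}\leq2M$ between $s$ and $t$, the right-hand side is at most
$(1+6C\eps_0)M$. We choose $\eps_0\leq1/(12C)$, and the assertion follows from the
continuity of $t\mapsto M_t$.
\end{proof}

Proposition~\ref{Prop:extensive} only provides a bound proportional to the volume.
We turn it into a local one by running the flow forward in a small cube and
backward in a large one.

\begin{lemma}
\label{Lem:local}
For $v=\beta u$ there holds $\max_{k\leq n}[P_k]_1\leq Cn^p$ for all $n\in\N$ and
all cubes $\Omega$.
\end{lemma}

\begin{proof}
Let $M=4\overline ze^{\beta B}(5n)^d$, and let $\ell\geq r_0$ be the smallest
number with $2n^5M\ell^{d-\alpha}\leq\eps_0$. Then $\ell\leq Cn^p$.

Let $Q$ be a cube of side length $\ell$ and $\Omega'$ the concentric cube of side
length $5n\ell$. For the moment we take all norms with respect to $\Omega'$
instead of $\Omega$. Proposition~\ref{Prop:extensive} shows that
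$[P^0_k]_\ell\leq M$, and so Lemma~\ref{Lem:flow} gives
\begin{equation}
\label{eq:local-1}
   \norm{\Delta_QP^1_k}\,\leq\,2M\ell^d\,,\qquad k\leq n\,.
\end{equation}
The kernels of $\Delta_QP^1_k$ vanish unless one of their at most $n$ arguments
belongs to $Q$ and all arguments are connected by bonds shorter than $2\ell$.
Hence $\Delta_QP^1_k(a)=\Delta_QP^1_k(a\one_{\Omega'})$, so that
\eqref{eq:local-1} also holds for the norm with respect to $\Omega$.

From now on all norms refer to $\Omega$. Since $Q$ was arbitrary, we have
$[P^1_k]_\ell\leq2M$ for $k\leq n$. Lemma~\ref{Lem:flow} with $s=1$ and $2M$ in
place of $M$ yields $[P^0_k]_\ell\leq4M$. Finally, every unit cube $Q'$ is
contained in some cube $Q$ of side length $\ell$, and
$\Delta_{Q'}=\Delta_{Q'}\Delta_Q$. Therefore $[P_k]_1\leq8M\ell^d$.
\end{proof}

The next result is the core of our argument. The decay is produced by the second
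line of \eqref{eq:Gamma-bound}, in which a single long bond joins two separate
clusters.

\begin{proposition}
\label{Prop:tree}
For every $m\in\N$ and $C_0>0$ there are constants $C$ and $p$ with the following
property. Let $v\in\V(C_0)$, $n\in\N$, $M\geq1$, and assume that
$\max_{k\leq n}[P_k]_1\leq M$. If $Q_i$, $i\in I=\{1,\dots,m\}$, are unit cubes
with centers $x_i$, then
\[
   \max_{k\leq n}\norm{\Delta_IP_k}\,\leq\,C(nM)^p\,\tau(x_1,\dots,x_m)\,.
\]
\end{proposition}

\begin{proof}
We use induction on $m$, simultaneously for all $C_0$; the case $m=1$ is the
hypothesis. Let $m\geq2$, and write $\tau_J$ for the value of $\tau$ at the points
$x_i$, $i\in J$. Choose a tree $\gT$ that attains the maximum in $\tau_I$, and let
$L$ be the length of its longest bond. We record two consequences of this choice.
First, the removal of that bond splits $I$ into two sets $I_1$ and $I_2$ with
\begin{equation}
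\label{eq:cut}
   |x_i-x_j|\,\geq\,L\,,\qquad i\in I_1\,,\ j\in I_2\,,
\end{equation}
for otherwise $\gT$ could be improved. Second, if $\emptyset\neq J\subsetneq I$,
then some bond of $\gT$ joins $J$ and $I\setminus J$. Adding it to optimal trees
for these two sets we see that
\begin{equation}
\label{eq:join}
   \tau_J\,\tau_{I\setminus J}\,\leq\,(1+L^2)^{\alpha/2}\,\tau_I\,.
\end{equation}

Let $\ell=L/(4n)$. If $\ell<r_0$ or if \eqref{eq:small} fails, then
$L\leq C(nM)^p$. In this case the assertion follows from the trivial bounds
$\norm{\Delta_IP_k}\leq2^{m-1}M$ and $\tau_I\geq(1+L^2)^{-(m-1)\alpha/2}$.

Otherwise we run the flow with this value of $\ell$ and put
$\kappa(t)=\max_{k\leq n}\norm{\Delta_IP^t_k}$. The kernels of $\Delta_IP^1_k$
vanish unless each cube $Q_i$ contains one of their arguments and any two
arguments are less than $2n\ell$ apart. By \eqref{eq:cut}, however, cubes from
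$I_1$ and $I_2$ have distance at least $4n\ell-\sqrt d>2n\ell$. Hence
$\kappa(1)=0$.

By Lemma~\ref{Lem:flow} we have $[P^t_k]_1\leq2M$ for all $k\leq n$ and
$t\in[0,1]$. Thus the induction hypothesis applies to $v_t\in\V(C_0')$, and
together with \eqref{eq:join} it gives
\[
   \ell^{-\alpha}\norm{\Delta_JP^t_j}\,\norm{\Delta_{I\setminus J}P^t_{k-j}}
   \,\leq\,C(nM)^p\,\ell^{-\alpha}(1+L^2)^{\alpha/2}\,\tau_I
   \,\leq\,Cn^\alpha(nM)^p\,\tau_I
\]
for $\emptyset\neq J\subsetneq I$ and $1\leq j<k\leq n$. We now apply $\Delta_I$ to
\eqref{eq:flow} and integrate from $t$ to $1$. Proposition~\ref{Prop:Gamma} with
$r=1$ yields
\[
   \kappa(t)\,\leq\,Cn^5M\ell^{d-\alpha}\int_t^1\kappa(s)\rmd s\,+\,C(nM)^p\,\tau_I\,.
\]
The factor in front of the integral is bounded by virtue of \eqref{eq:small}, and
Gronwall's inequality gives the required bound for $\kappa(0)$.
\end{proof}

\section{The Ursell functions}
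\label{Sec:Ursell}
We return to the potential $u$. For every region $\Lambda$ the Ursell functions
are analytic in $\G$, and therefore
\begin{equation}
\label{eq:series}
   \omega^{(m)}_\Lambda\big|_{z=\psi(\zeta)}\,=\,\sum_{n=m}^\infty\omega^{(m)}_{n,\Lambda}\,\zeta^n\,,
   \qquad\omega^{(m)}_{n,\Lambda}\,=\,\sum_{N=m}^n\gamma_{nN}\,b^{(m)}_{N,\Lambda}\,,
\end{equation}
for $|\zeta|<1$. The coefficient $\omega^{(m)}_{n,\Lambda}$ is the kernel of the
$m$th derivative of $P_n$ at $\one_\Lambda$. We show that these coefficients grow
subexponentially in the weighted norm. This is our counterpart of
\cite[Proposition~4.2]{Hank18}.

\begin{proposition}
\label{Prop:subexp}
For every $m\in\N$ and $q>1$ there is $C_q>0$ such that
\[
   \bigl|\omega^{(m)}_{n,\Lambda}(x_1,\dots,x_m)\bigr|\,\leq\,C_q\,q^n\,\tau(x_1,\dots,x_m)
\]
for all $n\geq m$ and all regions $\Lambda$.
\end{proposition}

\begin{proof}
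Let $Q_i$ be the unit cube centered at $x_i$, and let $\Omega$ contain $\Lambda$
and all $Q_i$. If $\eta_i$ is supported in $Q_i$, then $D_{\eta_i}T_{Q_i}=0$, and so
$D_{\eta_1}\cdots D_{\eta_m}P_n=D_{\eta_1}\cdots D_{\eta_m}\Delta_IP_n$. We
evaluate this at $\one_\Lambda\in\K$. Lemma~\ref{Lem:Markov},
Lemma~\ref{Lem:local}, and Proposition~\ref{Prop:tree} give
\begin{equation}
\label{eq:smeared}
   \Bigl|\int\omega^{(m)}_{n,\Lambda}(y_1,\dots,y_m)\prod_{i=1}^m\eta_i(y_i)\rmd y_i\Bigr|
   \,\leq\,Cn^p\,\tau(x_1,\dots,x_m)\prod_{i=1}^m\norm{\eta_i}_\infty\,.
\end{equation}
On the other hand, Lemma~\ref{Lem:crude} and \eqref{eq:series} imply that
$|\partial^\nu\omega^{(m)}_{n,\Lambda}|\leq C_\nu K_1^n\tau$ for some $K_1>1$ that
is independent of $\nu$.

Fix $k\in\N$ and a bounded function $\phi$, supported in the unit cube around the
origin, whose integral is one and whose moments of order $1,\dots,k-1$ vanish. Let
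$\eta_i(y)=\eps^{-d}\phi((y-x_i)/\eps)$ with $0<\eps\leq1$. By Taylor's formula
the integral in \eqref{eq:smeared} differs from
$\omega^{(m)}_{n,\Lambda}(x_1,\dots,x_m)$ by at most $C_k\eps^kK_1^n\tau$. The
choice $\eps=K_1^{-n/k}$ leads to
\[
   \bigl|\omega^{(m)}_{n,\Lambda}\bigr|\,\leq\,C_k'\,n^pK_1^{mdn/k}\,\tau\,.
\]
It remains to take $k$ so large that $K_1^{md/k}<q$.
\end{proof}

We can now state our main result.

\begin{theorem}
\label{Thm:tree}
Let $u$ satisfy \eqref{eq:stable} and \eqref{eq:smooth}. For every $m\in\N$ and
every compact set $\mathcal Z\subset\G$ there is $C>0$ such that
\begin{equation}
\label{eq:main}
   \bigl|\omega^{(m)}_\Lambda(x_1,\dots,x_m)\bigr|\,\leq\,C\,\tau(x_1,\dots,x_m)
\end{equation}
for all $z\in\mathcal Z$, all regions $\Lambda$, and all points in $\R^d$. As
$\Lambda$ increases to $\R^d$, the function $\omega^{(m)}_\Lambda$ converges
pointwise to a translation invariant limit $\omega^{(m)}$. The density
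$\rho=\omega^{(1)}$ is analytic in $\G$, and $\omega=\omega^{(2)}(\,\cdot\,,0)$ is
an analytic function of $z\in\G$ with values in $\W$. In particular,
\[
   |\omega(x)|\,\leq\,C(1+|x|^2)^{-\alpha/2}\,,\qquad z\in\mathcal Z\,.
\]
\end{theorem}

\begin{proof}
For sufficiently large $\overline z$ and some $q>1$ the set $\mathcal Z$ is
contained in the image of the disk $|\zeta|\leq q^{-2}$ under $\psi$. Hence
\eqref{eq:main} follows from \eqref{eq:series} and Proposition~\ref{Prop:subexp}.
By \eqref{eq:tree-int} and dominated convergence, each coefficient
$b^{(m)}_{N,\Lambda}$ converges pointwise to a translation invariant limit, which
is continuous by Lemma~\ref{Lem:crude}. The same is then true of
$\omega^{(m)}_{n,\Lambda}$, and the limits obey the bound of
Proposition~\ref{Prop:subexp}. Therefore we can pass to the limit in
\eqref{eq:series}. For $m=2$ the resulting power series converges in $\W$ for all
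$|\zeta|<1$.
\end{proof}

The domain $\G$ in this theorem cannot be enlarged. Every neighborhood of a point
outside $\G$ contains a zero of some $\Xi_\Lambda$, and at this zero the function
$\iint_{\Lambda^2}\omega^{(2)}_\Lambda=z^2(\log\Xi_\Lambda)''$ has a pole. Thus
an activity belongs to $\G$ \emph{if and only if} \eqref{eq:main} holds for $m=2$
uniformly in a neighborhood of it. The strong cluster property of \cite{DIS75}
also prescribes how the constant in a tree bound grows with $m$; we do not obtain
this from our proof.

\begin{remark}
\label{Rem:hardcore}
\rm
The proof of \eqref{eq:smeared} only uses stability, the tail condition
\eqref{eq:tail}, and the fact that $\G$ contains a disk around the origin, which is
classical \cite[Theorem~4.2.3]{Ruel69}. For stable potentials with a hard core or
other discontinuities in $|x|<r_0$, the bound \eqref{eq:main} therefore remains
valid for the averages of $\omega^{(m)}_\Lambda$ over products of unit cubes.
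\end{remark}

Next we determine the leading term. Let $\A$ be the set of all $w\in\W$ for which
\[
   \lambda(w)\,=\,\lim_{|x|\to\infty}|x|^\alpha w(x)
\]
exists. This is a closed subspace of $\W$, and $\lambda$ is continuous on it. For
small $z$ the following formula goes back to \cite{BGM84}.

\begin{theorem}
\label{Thm:asymptotics}
If, in addition, $u$ satisfies \eqref{eq:A}, then for every $z\in\G$
\[
   \lim_{|x|\to\infty}|x|^\alpha\omega(x)\,=\,-\beta A\Bigl(\rho+\int_{\R^d}\omega(y)\rmd y\Bigr)^2
   \,=\,-\beta A\bigl(z\rho'(z)\bigr)^2\,.
\]
\end{theorem}

\begin{proof}
Write $\omega=\sum_Nb_Nz^N$ and $\rho=\sum_Nr_Nz^N$ for small $z$. Since
$\int b_N=(N-1)r_N$, the identity $\rho+\int\omega=z\rho'$ holds near the origin,
and hence in $\G$. We claim that $b_N\in\A$ with
\begin{equation}
\label{eq:lambda-bN}
   \lambda(b_N)\,=\,-\beta A\sum_{j=1}^{N-1}jr_j\,(N-j)r_{N-j}\,.
\end{equation}
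This proves the assertion for small $z$. Because $\A$ is closed and $\omega$ is an
analytic function with values in $\W$, the identity theorem then extends it to
$\G$.

Fix a connected graph $\gC$ with $N$ vertices and a spanning tree of it, and
consider the contribution of $\gC$ to $b_N(x)$, where $x_1=x$ and $x_2=0$. For a
given $R>0$ we call a bond long if its length exceeds $R$, and we assume that
$|x|>2NR$. The path from $1$ to $2$ in the tree contains a bond of length at least
$|x|/N$, on which $|f|\leq C_N|x|^{-\alpha}$. Removing it leaves two subtrees,
rooted at $1$ and $2$, whose integrals converge. A second long bond yields an
additional factor $\int_{|y|>R}|f|$ if it belongs to the tree, and
$\sup_{|y|>R}|f|$ if it does not. So the configurations with at least two long
bonds contribute at most $\delta(R)|x|^{-\alpha}$, where $\delta(R)\to0$ as
$R\to\infty$.

If there is exactly one long bond, then its removal splits $\gC$ into two
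connected graphs $\gC_1\ni1$ and $\gC_2\ni2$, for otherwise $|x|\leq NR$. In this
case the two endpoints of the bond are within a total distance $NR$ of $x$ and
$0$. Note that $\lambda(f)=-\beta A$. Letting first $|x|\to\infty$ and then
$R\to\infty$, we find that $|x|^\alpha$ times the integral for $\gC$ converges to
$-\beta A$ times the sum, over all such splittings, of the product of the
integrals for $\gC_1$ and $\gC_2$, each with its root held fixed. If $\gC_1$ has
$j$ vertices, then there are $\binom{N-2}{j-1}$ choices for its vertex set and
$j(N-j)$ choices for the connecting bond. Summation over $\gC$ gives
\eqref{eq:lambda-bN}.
\end{proof}

\section{The direct correlation function}
\label{Sec:Direct}
From now on let $z\in\G$ be positive. With
$\widehat w(\xi)=\int w(x)e^{-\mathrm{i}\xi\cdot x}\rmd x$, the total correlation
function and the structure factor are
\[
   h\,=\,\omega/\rho^2\,,\qquad S\,=\,1+\rho\,\widehat h\,,
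\]
and the direct correlation function is defined by the Ornstein--Zernike equation
\begin{equation}
\label{eq:OZ}
   h\,=\,c+\rho\,c*h\,.
\end{equation}
To solve this equation we have to exclude zeros of $S$. For this purpose we assume
that $u$ is nonnegative or superstable in the sense of Ruelle~\cite{Ruel70}; the
Lennard-Jones potential is superstable. Then for every $z>0$ there is $\theta>0$
with
\begin{equation}
\label{eq:Ruelle}
   \rho^{(m)}_\Lambda\,\leq\,\theta^m\qquad\mbox{on $\Lambda^m$}
\end{equation}
for all $m$ and all cubes $\Lambda$. This is obvious for $u\geq0$. Otherwise it is
the main estimate of \cite{Ruel70}, whose hypothesis of lower regularity follows
from \eqref{eq:smooth}.

The next lemma is a variance bound in the spirit of Ginibre~\cite{Gini67}. The
identity for $\E Z^2$ in its proof is known from the theory of birth and death
dynamics, cf.~\cite{BCDP06}.

\begin{lemma}
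\label{Lem:S}
Under these assumptions $\rho>0$ and $\inf_\xi S(\xi)>0$.
\end{lemma}

\begin{proof}
Let $X$ be the random configuration of the ensemble in a cube $\Lambda$, and let
$\pi(x)=z\prod_{y\in X}(1+f(x-y))$ for $x\in\Lambda$. Expanding the product and
using \eqref{eq:Ruelle}, we get
\[
   \E\,\pi(x)^2\,\leq\,z^2\exp\bigl(\theta\norm{2f+f^2}_{L^1}\bigr)\,.
\]
For a bounded real function $\eta$ supported in $\Lambda$ we put
$Y=\sum_{x\in X}\eta(x)$ and $Z=Y-\int\eta\pi$. The definition of the ensemble
implies that
\[
   \E[ZF]\,=\,\int\eta(x)\,\E\bigl[\pi(x)\bigl(F(X\cup\{x\})-F(X)\bigr)\bigr]\rmd x
\]
for every $F$ that grows at most exponentially with the number of particles.
Taking $F=1$, $F=Y$, and $F=Z$ in turn, we obtain $\E Z=0$,
$\E[ZY]=\int\eta^2\rho^{(1)}_\Lambda$, and
\[
   \E Z^2\,=\,\int\eta^2\rho^{(1)}_\Lambda
   -\iint\eta(x)\eta(y)f(x-y)\,\E[\pi(x)\pi(y)]\rmd x\rmd y
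   \,\leq\,C\norm{\eta}_{L^2}^2\,.
\]
By the Cauchy--Schwarz inequality the variance of $Y$ is at least
$\E[ZY]^2/\E Z^2$. In the limit provided by Theorem~\ref{Thm:tree} this becomes
\[
   \rho\norm{\eta}_{L^2}^2+\iint\eta(x)\eta(y)\omega(x-y)\rmd x\rmd y
   \,\geq\,C^{-1}\rho^2\norm{\eta}_{L^2}^2\,.
\]
Since $\omega$ is real, even, and integrable, it follows that
$\rho+\widehat\omega\geq\rho^2/C$ everywhere. In particular, $z\rho'(z)\geq0$. By
Proposition~\ref{Prop:star} the same holds at all smaller positive activities. As
$\rho=z+O(z^2)$ near the origin, we conclude that $\rho>0$ and $S\geq\rho/C$.
\end{proof}

The remaining step is a lemma of Wiener type. Its proof follows
Brandenburg~\cite{Bran75} and Chover, Ney, and Wainger~\cite{CNW73}.

\begin{theorem}
\label{Thm:direct}
Let $u$ satisfy \eqref{eq:stable} and \eqref{eq:smooth}, and let it be nonnegative
or superstable. For every positive $z\in\G$ the equation \eqref{eq:OZ} has a unique
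solution $c\in L^1(\R^d)$, and this solution belongs to $\W$. If \eqref{eq:A}
holds, then
\[
   \lim_{|x|\to\infty}|x|^\alpha h(x)\,=\,-\beta A\,S(0)^2\,,\qquad
   \lim_{|x|\to\infty}|x|^\alpha c(x)\,=\,-\beta A\,.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:S} the values of $S$ lie in a compact interval
$[s_0,s_1]\subset(0,\infty)$, which contains $1$. Thus \eqref{eq:OZ} is equivalent
to $\rho\,\widehat c=1-1/S$, which proves uniqueness. Choose a real polynomial $q$
with $q(1)=1$ and $|1-sq(s)|\leq1/2$ on $[s_0,s_1]$. Then $1-Sq(S)=\widehat w$,
where $w\in\W$ is a linear combination of autoconvolutions of $h$.

By \eqref{eq:tame}, $\W$ is a Banach algebra after rescaling its norm, and the
autoconvolutions $w_n$ of $w$ satisfy
$\norm{w_{2n}}_\varrho\leq2^{\alpha+1}\norm{w_n}_{L^1}\norm{w_n}_\varrho$. Taking
$n$th roots we see that the spectral radius of $w$ in $\W$ is at most its spectral
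radius in $L^1(\R^d)$, which equals $\sup|\widehat w|\leq1/2$. Hence
$W=\sum_{n\geq1}w_n$ converges in $\W$, and $1/S=q(S)(1+\widehat W)$. This shows
that a solution $c$ exists and belongs to the closed subalgebra of $\W$ generated
by $h$.

Now assume \eqref{eq:A}. Theorem~\ref{Thm:asymptotics} states that $h\in\A$ with
$\lambda(h)=-\beta AS(0)^2$. If $w,w'\in\A$, then $w*w'\in\A$ and
\[
   \lambda(w*w')\,=\,\lambda(w)\,\widehat{w'}(0)+\lambda(w')\,\widehat w(0)\,.
\]
To see this, split the convolution integral according to whether $|y|\leq|x-y|$ or
not, and use dominated convergence in both parts. Therefore $\A$ is a closed
subalgebra, and $c\in\A$. Applying $\lambda$ to \eqref{eq:OZ} we obtain
$\lambda(c)S(0)=\lambda(h)(1-\rho\,\widehat c(0))=\lambda(h)/S(0)$, i.e.,
$\lambda(c)=-\beta A$.
\end{proof}

For $A\neq0$ these are the two relations \eqref{eq:rule}. Any zero-free region
that is uniform in $\Lambda$ can now be converted into a region of validity of
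this rule. For example, Michelen and Perkins~\cite{MiPe23} proved the following:
if $u\geq0$, $f\in L^1(\R^d)$, and $0<z_0<e/\norm{f}_{L^1}$, then there is a
complex neighborhood of $[0,z_0]$ in which $\Xi_\Lambda$ has no zeros for any
bounded measurable set $\Lambda$. In our notation this means that
$[0,e/\norm{f}_{L^1})\subset\G$.

\begin{corollary}
\label{Cor:repulsive}
Let $u\geq0$ be even and satisfy \eqref{eq:smooth} and \eqref{eq:A} with $A\neq0$.
Then \eqref{eq:rule} and the bounds \eqref{eq:main} hold for all
$0<z<e/\norm{f}_{L^1}$. For the Riesz gas $u(x)=|x|^{-\alpha}$ this is the range
\[
   0\,<\,z\,\beta^{d/\alpha}\,<\,\frac{e}{V_d\,\Gamma(1-d/\alpha)}\,,
\]
where $V_d$ is the volume of the unit ball and $\Gamma$ is Euler's function.
\end{corollary}

For comparison, the classical criterion for nonnegative potentials is
$z<1/(e\norm{f}_{L^1})$, and the radius of convergence of the Mayer series is at
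most $1/\norm{f}_{L^1}$; see \cite[Section~4.5]{Ruel69}. Hence
Corollary~\ref{Cor:repulsive} covers activities at which this series diverges. For
the Lennard-Jones potential the extent of $\G$ is not known, and we have not added
to what is known about it. Our theorems show that \eqref{eq:rule} cannot fail at a
positive activity before the zeros reach the real axis.

\end{document}
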